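\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\supp}{\mathrm{supp}}

\title{\Large Unsplittable Flows on Surfaces via Height Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{single-source unsplittable flow problem}, every terminal must receive its demand from a common source along one path. The conjectures of Goemans and of Morell and Skutella, in the form in which they are still open, say that a fractional flow in an acyclic digraph can be made unsplittable at no extra cost, while the flow on each arc changes by $O(D)$. Here $D$ is the largest demand. Traub, Vargas Koch and Zenklusen proved this for planar graphs.

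We prove it for every fixed surface, orientable or not. On a surface of Euler genus $\gamma$, the error is $O(1+\sqrt{\gamma})\cdot D$, and the paths can be found in polynomial time. The main step routes all but $5\gamma$ terminals with an error of $2D$, whatever the genus. The conjectures remain open for arbitrary digraphs.

We also show that an algorithm which only selects paths from a non-crossing decomposition of the flow can be forced to make an error of $\Omega(\gamma^{1/4})\cdot D$.
\end{abstract}

\section{Introduction}

An instance of the \emph{single-source unsplittable flow problem}~\cite{Kle96} consists of a digraph $G=(V,A)$, a source $s$ and terminals $T\subseteq V\setminus\{s\}$ with demands $d_t>0$. We write $D:=\max_t d_t$. A \emph{flow} is a solution of
\begin{equation}\label{eq:LP}
\begin{array}{rcll}
x(\delta^-(v))-x(\delta^+(v)) &=& d_v & \forall v\in V\setminus\{s\},\\
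x_a &\geq& 0 & \forall a\in A,
\end{array}\tag{LP}
\end{equation}
where $d_v:=0$ for $v\notin T$. A flow $f$ is \emph{unsplittable} if $f=\sum_{t\in T}d_t\chi(P_t)$ for some $s$-$t$ paths $P_t$ with incidence vectors $\chi(P_t)$. The question is how well a given flow can be approximated by an unsplittable one.

Dinitz, Garg and Goemans~\cite{DGG99} showed that for every flow $x$ there is an unsplittable flow $f$ with $f_a\leq x_a+D$ on all arcs. Goemans conjectured that one can ask in addition for $c^Tf\leq c^Tx$, where $c\geq 0$ is a given cost vector. For acyclic digraphs, Morell and Skutella~\cite{MS22} conjectured the two-sided bound $\|f-x\|_\infty\leq D$, with and without costs. With the constant $1$ in front of $D$, these statements have recently been refuted, the first by Rybin (see~\cite{GXLL26}) and the second by B\'erczi, Liu, Reis and Tarnawski~\cite{BLRT26}. What is left is the following question.
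\begin{quote}
Given a flow $x$ in an acyclic digraph and costs $c$, is there an unsplittable flow $f$ with $c^Tf\leq c^Tx$ and $\|f-x\|_\infty=O(D)$?
\end{quote}
The answer is positive if the demands divide each other~\cite{Sku02,MS22}. Swamy, Traub, Vargas Koch and Zenklusen~\cite{STVZ25} showed that the cost condition can be added to any two-sided bound at the price of a factor $2$. For very recent work on the minimum cost problem in general digraphs, see~\cite{Gen26}.

\subsection*{Flows in embedded graphs}

For arbitrary demands, the question has been answered for series-parallel digraphs~\cite{MSW25} and for planar digraphs. In the planar case, Traub, Vargas Koch and Zenklusen~\cite{TVZ24} obtain an error of $D$ without costs and of $2D$ with costs. They decompose $x$ into paths that do not cross and list these in the order in which they leave $s$. Choosing one path per terminal then becomes a discrepancy problem for intervals of this order. The problem has a solution of bounded discrepancy because, in the plane, the paths of two terminals cannot interleave.

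This last property fails already on the torus. Nor can one return to the planar case by sacrificing a few arcs, since the number of arcs that must be deleted to make a toroidal graph planar is unbounded. To our knowledge, the question above has been open for every surface other than the sphere.

\subsection*{Our contribution}

We answer the question for every fixed surface. The \emph{Euler genus} of a closed connected surface is the number $\gamma$ for which the surface has Euler characteristic $2-\gamma$. Let
\[
K_\gamma:=\min\Big\{\gamma+1,\;2+2\big\lceil\sqrt{5\gamma}\,\big\rceil\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $x$ be a flow in an acyclic digraph that is embedded in a surface of Euler genus $\gamma$.
\begin{enumerate}[(a)]
\item There is an unsplittable flow $f$ with $\|f-x\|_\infty\leq K_\gamma D$.
\item For every $c\in\R^A$ there is an unsplittable flow $f$ with $c^Tf\leq c^Tx$ and $\|f-x\|_\infty\leq 2K_\gamma D$.
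\end{enumerate}
Given the embedding and rational data, both flows can be computed in polynomial time.
\end{theorem}

For $\gamma=0$ these are the bounds of~\cite{TVZ24}. For a fixed surface, the embedding can be computed as well~\cite{Moh99}. If $G$ has directed cycles and $c\geq 0$, one can first cancel the flow on cycles. This gives Goemans' statement with $f_a\leq x_a+2K_\gamma D$.

The sublinear dependence on $\gamma$ comes from the next theorem, in which the error does not depend on the surface at all.

\begin{theorem}\label{thm:reduction}
In the setting of Theorem~\ref{thm:main}, one can find a flow $y$ with $\|y-x\|_\infty\leq 2D$, together with a path decomposition of $y$ in which all but at most $5\gamma$ terminals are served by a single path.
\end{theorem}

Hence any two-sided bound $b(k)\cdot D$ for arbitrary acyclic instances with at most $k$ terminals gives the bound $(2+b(5\gamma))\cdot D$ on a surface, for any number of terminals.

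The argument has three steps.
\begin{enumerate}[i)]
\item We draw a non-crossing path decomposition on the surface and assign \emph{heights} to the regions between the paths. If the weight of each path changes by the difference of the heights on its two sides, then the error on any arc is at most twice the largest absolute height (Section~\ref{sec:heights}).
\item The incidences between terminals and regions form a graph with at most $\gamma$ independent cycles. On its tree-like parts, heights can be chosen greedily. The rest consists of $O(\gamma)$ chains, and each chain is a discrepancy problem for the prefixes of one order (Section~\ref{sec:corners}).
\item The remaining terminals are grouped by demand and rerouted (Section~\ref{sec:few}).
\end{enumerate}
The plan of selecting paths from a non-crossing decomposition is due to~\cite{TVZ24}. Describing a flow by potentials on faces is a classical technique in the plane~\cite{Has81} and on surfaces~\cite{CEN12}. Here the potentials live on the regions of the decomposition instead of the faces of $G$.

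In Section~\ref{sec:lower} we show that path selection alone cannot remove the dependence on the genus. Whether an error of $O(D)$ is possible in all acyclic digraphs is not decided in this paper.

\section{Preliminaries}

We use only basic facts on surfaces, for which see~\cite{MT01}. A compact connected surface with non-empty boundary has Euler characteristic at most $1$, and at most $0$ if it is non-orientable.

Costs are handled by the following lemma. We repeat its short proof.

\begin{lemma}[Swamy, Traub, Vargas Koch, Zenklusen~\cite{STVZ25}]\label{lem:cost}
Fix $G$, $s$ and the demands. Suppose that for every flow $y$ there is an unsplittable flow $f$ with $\supp(f)\subseteq\supp(y)$ and $\|f-y\|_\infty\leq C$. Then for every flow $x$ and every $c\in\R^A$, there is an unsplittable flow $f$ with $c^Tf\leq c^Tx$ and $\|f-x\|_\infty\leq 2C$. It is obtained by solving one linear program and rounding once.
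\end{lemma}

\begin{proof}
Let $y$ minimize $c^Ty$ among the flows with $\|y-x\|_\infty\leq C$, and round $y$ to $f$. Then $\|f-x\|_\infty\leq 2C$. Since $f_a=0$ whenever $y_a=0$, the vector $y':=y+\varepsilon(x-f)$ is a flow for small $\varepsilon>0$. Moreover $y'-x=(1-\varepsilon)(y-x)+\varepsilon(y-f)$ has norm at most $C$. Therefore $c^Ty'\geq c^Ty$, which says that $c^Tx\geq c^Tf$.
\end{proof}

In Sections~\ref{sec:heights} and~\ref{sec:corners} we fix a flow $x$ in an acyclic digraph $G$, embedded in a surface $\Sigma$ of Euler genus $\gamma$. We delete all arcs with $x_a=0$ and all isolated vertices. In particular, every flow that we construct is supported on $\supp(x)$. Since $G$ is acyclic, $x$ is a non-negative combination of paths from $s$ to $T$, so no arc enters $s$. We also move each terminal to a new leaf, attached by an arc that carries its demand. This does not require a different surface. The vertices outside $T\cup\{s\}$ are called \emph{inner}.

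\section{Bounding the error via height functions}\label{sec:heights}

\begin{definition}\label{def:noncrossing}
A \emph{non-crossing decomposition} of $x$ consists of paths $P_1,\ldots,P_N$ from $s$ to $T$, weights $\lambda_i>0$ with $x=\sum_i\lambda_i\chi(P_i)$, and a multigraph $H$ embedded in $\Sigma$, such that the following holds.
\begin{itemize}
\item $H$ has vertex set $T\cup\{s\}$ and, for each $i$, one edge $e_i$ directed from $s$ to the last vertex of $P_i$.
\item For each arc $a$ there is a rectangle $S_a\subseteq\Sigma$ that meets $H$ in parallel segments, one segment of $e_i$ for each $i$ with $a\in P_i$. All of them are directed from the same side of $S_a$ to the opposite side.
\end{itemize}
\end{definition}

The planar case of the next lemma is in~\cite{TVZ24}. The construction is local, so it works on any surface.

\begin{lemma}\label{lem:decomposition}
There is a non-crossing decomposition with $N\leq 2|A|$.
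\end{lemma}

\begin{proof}
Thicken each vertex $v$ to a small disk $B_v$ and each arc $a$ to a thin rectangle $S_a=[0,1]\times[0,x_a]$. The side $\{0\}\times[0,x_a]$ is an \emph{outgoing port} on the boundary of the disk of the tail, and the side $\{1\}\times[0,x_a]$ is an \emph{incoming port} at the head. Length on a port is measured by the second coordinate.

At an inner vertex $v$, the incoming and the outgoing ports have the same total length. We match them as follows. While unmatched intervals are left on the circle $\partial B_v$, some incoming and some outgoing interval are consecutive among them. Let $\ell$ be the smaller of their lengths. Take the two open pieces of length $\ell$ that face each other, and pair the points that have equal distance from the facing ends. This uses up one interval. It may cut the other one at a point, which we call a \emph{break}. So there are at most $\deg(v)$ breaks at $v$.

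Two pairs never interleave on the circle. Indeed, the pairs of one step are nested, and one of the two circular arcs between the points of a pair contains no point that is matched in a later step. We can therefore join the pairs by disjoint chords of $B_v$.

A \emph{trajectory} starts at an interior point of a port of $s$. It runs alternately along segments $[0,1]\times\{w\}$ and along chords, until it reaches a break or the disk of a terminal. As $G$ is acyclic, it follows a path of $G$. Distinct trajectories are disjoint, so each break stops at most one of them. The starting points of the stopped trajectories divide the ports of $s$ into $N\leq\sum_v\deg(v)=2|A|$ open intervals.

Let $\lambda_i$ be the length of the $i$th interval. Its trajectories are never separated by a break. Hence they follow the same path $P_i$ to a terminal, and they meet every port on the way in an interval of length $\lambda_i$. Running backwards shows that all but finitely many points of each port lie on such trajectories. This gives $x=\sum_i\lambda_i\chi(P_i)$. Let $e_i$ be the middle trajectory of the $i$th interval, extended radially to the centers of its first and last disk.
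\end{proof}

Fix such a decomposition, and let $\cR$ be the set of \emph{regions}, that is, the components of $\Sigma\setminus H$. On an oriented surface, a height function is just one number per region. The following definition also covers non-orientable surfaces.

\begin{definition}
A \emph{height function} assigns a real number $h(p,o)$ to each point $p\in\Sigma\setminus H$ and each local orientation $o$ at $p$. It is locally constant and satisfies $h(p,-o)=-h(p,o)$.
\end{definition}

On an orientable region we may prescribe the value at one pair $(p,o)$ freely, and this determines $h$ on the region. On a non-orientable region, $h$ is zero.

Near an interior point of the directed edge $e_i$, a local orientation $o$ distinguishes a left and a right side. The \emph{jump} of $h$ at $e_i$ is
\[
z_i:=h(\text{left side},o)-h(\text{right side},o).
\]
Reversing $o$ exchanges the two sides and changes the sign of $h$, so $z_i$ does not depend on $o$. It is locally constant along $e_i$, so it does not depend on the point either.

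\begin{lemma}\label{lem:telescope}
If $|h|\leq M$ everywhere, then $\big\|\sum_i z_i\chi(P_i)\big\|_\infty\leq 2M$.
\end{lemma}

\begin{proof}
Fix an arc $a$ and orient $S_a$. The edges $e_i$ with $a\in P_i$ cut $S_a$ into strips. All these edges have the same direction, so the strip to the left of one edge is the strip to the right of the next. The sum $\sum_{i:a\in P_i}z_i$ therefore telescopes to the difference of the heights of the two outer strips.
\end{proof}

\section{Bounding the heights via the corner graph}\label{sec:corners}

Consider a terminal $t$ with $m$ edges in $H$, and orient its disk. The edges cut the disk into $m$ sectors, the \emph{corners} of $t$. Whenever we discuss a single terminal, we number its paths $1,\ldots,m$ and its corners $c_0,c_1,\ldots,c_m=c_0$ so that the $j$th edge has $c_{j-1}$ on its right and $c_j$ on its left. Any corner can serve as $c_0$. Writing $h(c_j)$ for the height in the orientation of the disk, we have
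\begin{equation}\label{eq:jump}
z_j=h(c_j)-h(c_{j-1}).
\end{equation}
In particular, the jumps at $t$ sum to zero.

The \emph{corner graph} $Q$ is the bipartite multigraph on $T\cup\cR$ that has one edge for each corner. This edge joins the terminal of the corner to the region that contains it. So $Q$ has $N$ edges. Put $\beta:=N-|T|-|\cR|+1$.

We call the non-orientable regions \emph{roots}. If there are none, we make one arbitrary region a root. Let $\rho$ be the number of roots.

\begin{lemma}\label{lem:euler}
The graph $Q$ is connected and $\beta+\rho-1\leq\gamma$.
\end{lemma}

\begin{proof}
One can walk from any region to any other by crossing edges of $H$, and the regions on both sides of an edge are adjacent in $Q$ to its terminal. Every terminal has a corner. Hence $Q$ is connected.

Let $\nu$ be the number of non-orientable regions. After removing a thin open neighborhood of $H$, each region is a compact connected surface with non-empty boundary. Adding up Euler characteristics gives
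\[
2-\gamma\;\leq\;(|T|+1-N)+(|\cR|-\nu)\;=\;2-\beta-\nu .
\]
So $\beta+\nu\leq\gamma$. It remains to note that $\rho-1\leq\nu$.
\end{proof}

Next we look at the heights that are needed around one terminal. Let its demand be $d=\lambda_1+\cdots+\lambda_m$, and suppose that $c_0$ has height $u_0$. To put the whole demand on path $j^*$, we would like $c_j$ to have height
\begin{equation}\label{eq:levels}
u_j:=u_0-(\lambda_1+\cdots+\lambda_j)+d\cdot[j\geq j^*],
\end{equation}
where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. Indeed, $u_m=u_0$ and $\lambda_j+u_j-u_{j-1}=d\cdot[j=j^*]$.

\begin{lemma}\label{lem:terminal}
Let $M\geq D/2$ and $|u_0|\leq M$. Suppose that $\ell\in\{1,\ldots,m\}$ satisfies
\[
u_0-(\lambda_1+\cdots+\lambda_\ell)+d\leq M,
\]
which is always the case for $\ell=m$. Then there is a choice $j^*\leq\ell$ with $|u_j|\leq M$ for all $j$.
\end{lemma}

\begin{proof}
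Let $j^*$ be the smallest $j\leq\ell$ with $u_0-(\lambda_1+\cdots+\lambda_j)<-M$. If there is none, let $j^*:=\ell$. In the first case $u_{j^*}<-M+d\leq M$, and in the second case $u_{j^*}\leq M$ by assumption. For $j<j^*$ we have $-M\leq u_j\leq u_0$. For $j\geq j^*$ we have $u_0\leq u_j\leq u_{j^*}$.
\end{proof}

This already gives a bound that is linear in the genus. As in tree-cotree decompositions~\cite{Epp03}, we work along a spanning forest and pay for the few edges outside it.

\begin{theorem}\label{thm:linear}
One can select one of the paths $P_i$ for each terminal, so that the resulting unsplittable flow $f$ satisfies $\|f-x\|_\infty\leq(\gamma+1)D$.
\end{theorem}

\begin{proof}
Let $F$ be a spanning forest of $Q$ with exactly one root in each component. It has $|T|+|\cR|-\rho$ edges, so it omits $\beta+\rho-1\leq\gamma$ corners.

Give the roots height $0$ and go down the trees of $F$. At a terminal, let $c_0$ be the corner that leads to its parent. Apply Lemma~\ref{lem:terminal} with $u_0=h(c_0)$, $M=D/2$ and $\ell=m$, and select path $j^*$. If $c_j$ is an edge of $F$ that leads to a child, define $h$ on this child by $h(c_j):=u_j$. This is possible, because the child is not a root and hence is orientable. In the end $h$ is defined everywhere and $|h|\leq D/2$.

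For each corner put $\Delta_j:=u_j-h(c_j)$. Then $|\Delta_j|\leq D$, and $\Delta_j=0$ if the corner belongs to $F$. By~\eqref{eq:jump}, the contribution of one terminal to $f-x$ is
\[
\sum_{j=1}^m(u_j-u_{j-1})\chi(P_j)=\sum_{j=1}^m z_j\chi(P_j)+\sum_{j=1}^m\Delta_j\big(\chi(P_j)-\chi(P_{j+1})\big),
\]
where $P_{m+1}:=P_1$. Now add over all terminals. The first sums together have norm at most $D$ by Lemma~\ref{lem:telescope}. The second sums together contain at most $\gamma$ non-zero terms, each of norm at most $D$.
\end{proof}

\subsection*{Routing all but $5\gamma$ terminals}

For Theorem~\ref{thm:reduction} we cannot afford any term $\Delta_j$, so the heights must agree around every cycle of $Q$. We achieve this with the one-dimensional case of the floating variable argument of B\'ar\'any and Grinberg~\cite{BG81}.

\begin{lemma}\label{lem:chain}
Let $J_1,\ldots,J_p$ be closed intervals of length at most $D$ that contain $0$. There are $\xi_i\in J_i$ with $\xi_1+\cdots+\xi_p=0$ and $|\xi_1+\cdots+\xi_i|\leq D$ for all $i$, such that at most one $\xi_i$ is not an endpoint of its interval.
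\end{lemma}

\begin{proof}
Start with $\xi=0$ and call an entry \emph{floating} if it is not an endpoint. For $i=1,\ldots,p$ do the following. If two of the first $i$ entries are floating, raise one and lower the other at the same rate until one of them reaches an endpoint. After step $i$, the first $i$ entries sum to zero and at most one of them is floating. Among them, only this entry can change later, and its net change is at most $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We construct a height function with $|h|\leq D$ for which the weights $\mu_i:=\lambda_i+z_i$ are non-negative. Then $y:=\sum_i\mu_i\chi(P_i)$ is a flow by~\eqref{eq:jump}, and $\|y-x\|_\infty\leq 2D$ by Lemma~\ref{lem:telescope}. We make sure that all but $5\gamma$ terminals have only one path of positive weight.

\medskip\noindent\emph{The core.}
Delete non-root nodes of degree one from $Q$ as long as possible, and call the remaining induced subgraph $Q_0$. The deleted nodes form trees, each attached to $Q_0$ by one edge. A \emph{branch node} is a root or a node of degree at least three in $Q_0$. The edges of $Q_0$ split into \emph{chains}. These are paths, possibly closed, whose ends are branch nodes and whose other nodes are not.

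Let $b$ be the number of branch nodes that are not roots, and let $\kappa$ be the number of chains. If $Q_0$ is a single node, then $b=\kappa=0$. Otherwise every root has positive degree in $Q_0$, so
\[
b-\rho\;\leq\sum_{v\in Q_0}(\deg_{Q_0}(v)-2)\;=\;2\beta-2 .
\]
Replacing each chain by one edge shows that $\kappa=b+\rho+\beta-1$. With Lemma~\ref{lem:euler} we obtain
\begin{equation}\label{eq:count}
b+\kappa\;\leq\;5\beta+3\rho-5\;\leq\;5\gamma .
\end{equation}

Give height $0$ to all branch regions and to all regions that are adjacent in $Q$ to a branch terminal. At a branch terminal we then have $\mu=\lambda$. There are at most $b$ such terminals. All regions that have no height yet are orientable.

\medskip\noindent\emph{The chains.}
Take a chain and drop those of its ends that are terminals. What remains is a sequence
\[
R_0,\;t_1,\;R_1,\;\ldots,\;t_p,\;R_p
\]
in which $R_0$ and $R_p$ have height $0$. If $p=0$, there is nothing to do. The regions $R_1,\ldots,R_{p-1}$ have no height yet, because their only neighbors in $Q_0$ are among $t_1,\ldots,t_p$. Going along the chain, orient these regions and the disks of $t_1,\ldots,t_p$ so that the orientations agree at the corners of the chain. No agreement is needed at $R_0$ and $R_p$, where the height is zero.

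At $t_i$, let $c_0$ be the corner of the chain that leads to $R_{i-1}$, and let $c_\ell$ be the one that leads to $R_i$. Then $1\leq\ell<m$, so $\alpha_i:=\lambda_1+\cdots+\lambda_\ell$ lies strictly between $0$ and $d_{t_i}$. Apply Lemma~\ref{lem:chain} to the intervals $J_i:=[-\alpha_i,\,d_{t_i}-\alpha_i]$, and give $R_i$ the height $h_i:=\xi_1+\cdots+\xi_i$. Then $|h_i|\leq D$ and $h_0=h_p=0$, as required.

The other corners of the $t_i$ lead to pairwise distinct regions outside $Q_0$ that have no height yet. So we can choose their heights freely. There are three cases.
\begin{itemize}
\item Suppose that $\xi_i=d_{t_i}-\alpha_i$. With $u_0=h_{i-1}$ we have $u_0-\alpha_i+d_{t_i}=h_i\leq D$. Lemma~\ref{lem:terminal} with $M=D$ gives a path $j^*\leq\ell$, and~\eqref{eq:levels} gives $u_\ell=h_i$. Hence we may set $h(c_j):=u_j$ for all $j$. Now $t_i$ uses a single path.
\item Suppose that $\xi_i=-\alpha_i$. Start the numbering at $c_\ell$ instead. The first $m-\ell$ paths then have total weight $d_{t_i}-\alpha_i$, and $h_i-(d_{t_i}-\alpha_i)+d_{t_i}=h_{i-1}$. So the previous case applies with $h_{i-1}$ and $h_i$ exchanged.
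\item Otherwise, put
\[
\mu_j:=\lambda_j\,\frac{\alpha_i+\xi_i}{\alpha_i}\quad(j\leq\ell),\qquad
\mu_j:=\lambda_j\,\frac{d_{t_i}-\alpha_i-\xi_i}{d_{t_i}-\alpha_i}\quad(j>\ell).
\]
These weights are non-negative. They are produced by the heights $h(c_j):=h_{i-1}+\sum_{j'\leq j}(\mu_{j'}-\lambda_{j'})$. As $j$ grows, these move monotonically from $h_{i-1}$ to $h_i$, which is reached at $j=\ell$, and then monotonically back. So they lie in $[-D,D]$.
\end{itemize}
The third case occurs at most once per chain.

\medskip\noindent\emph{The trees.}
Finally, go through the trees outside $Q_0$, moving away from $Q_0$. When we reach a terminal, its parent has a height and its children have none. As in the proof of Theorem~\ref{thm:linear}, but with $M=D$, Lemma~\ref{lem:terminal} provides heights for the children with which the terminal uses a single path.

Altogether at most $b+\kappa$ terminals keep more than one path, and~\eqref{eq:count} completes the proof.
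\end{proof}

\section{A bound for few terminals}\label{sec:few}

The remaining terminals are handled without the embedding. We use linear grouping, known from bin packing~\cite{FL81}, and the integrality of flows.

\begin{lemma}\label{lem:few}
Let $y$ be a flow in an acyclic digraph with $k$ terminals. There is an unsplittable flow $f$ with $\supp(f)\subseteq\supp(y)$ and $\|f-y\|_\infty\leq 2\lceil\sqrt{k}\,\rceil D$.
\end{lemma}

\begin{proof}
Write $y=\sum_t d_tw^t$, where $w^t\in[0,1]^A$ is a convex combination of incidence vectors of $s$-$t$ paths. Let $q:=\lceil\sqrt k\,\rceil$. Sort the terminals by demand and split them into at most $q$ groups of at most $q$ consecutive terminals.

Consider a group $X$ with smallest demand $d^-$ and largest demand $d^+$. The vector $w:=\sum_{t\in X}w^t$ is a flow that sends one unit to each terminal of $X$. There is an integral flow $\bar w$ with the same demands and $\lfloor w\rfloor\leq\bar w\leq\lceil w\rceil$. Since the graph is acyclic, $\bar w=\sum_{t\in X}\chi(P_t)$ for some $s$-$t$ paths $P_t$. We route $d_t$ along $P_t$. The error of the group is
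\[
\sum_{t\in X}d_t\big(\chi(P_t)-w^t\big)=d^-(\bar w-w)+\sum_{t\in X}(d_t-d^-)\big(\chi(P_t)-w^t\big),
\]
and its norm is at most $D+q(d^+-d^-)$. Over all groups, the differences $d^+-d^-$ add up to at most $D$. The total error is therefore at most $2qD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:reduction}, and then apply Lemma~\ref{lem:few} to the part of $y$ that serves the at most $5\gamma$ exceptional terminals. The total error is at most $(2+2\lceil\sqrt{5\gamma}\,\rceil)D$. Together with Theorem~\ref{thm:linear} this proves~(a). Both constructions use only arcs in $\supp(x)$, so Lemma~\ref{lem:cost} gives~(b).

For the running time, note that the position of each break on its port is an integer combination of the numbers $x_a$. The same holds for the points obtained by tracing it back to $s$. So the decomposition of Lemma~\ref{lem:decomposition} can be computed in polynomial time. The edges of $H$ cut the disks and rectangles into polynomially many cells. The regions, their orientability and the graph $Q$ can be read off from these cells and the faces of $G$. The other steps are graph searches, integral flow computations and one linear program.
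\end{proof}

\section{A lower bound for algorithms based on selecting paths}\label{sec:lower}

Theorems~\ref{thm:reduction} and~\ref{thm:linear}, like the planar algorithm of~\cite{TVZ24}, use only the paths of the given decomposition. New paths appear only in Lemma~\ref{lem:few}. We now show that such a selection cannot have an error that is independent of the genus. The network is a variant of an example in~\cite{TVZ24}, combined with the standard discrepancy bound for Hadamard matrices~\cite{Mat99}.

\begin{theorem}\label{thm:lower}
For infinitely many $\gamma$, there is a flow $x$ with unit demands and a non-crossing decomposition on a surface of Euler genus at most $\gamma$, with the following property. Every unsplittable flow $f$ that uses only paths of the decomposition has an arc $a$ with $f_a\geq x_a+\gamma^{1/4}/3$.
\end{theorem}

\begin{proof}
Let $k$ be a power of two, let $W\in\{\pm1\}^{k\times k}$ satisfy $W^TW=kI$, and put $\gamma:=2k^2$. Take a source, terminals $t_1,\ldots,t_k$ and $2k$ disjoint arcs $a(i,\sigma)$ with $1\leq i\leq k$ and $\sigma=\pm1$. For each $j$ and $\sigma$, create an $s$-$t_j$ path $P_j^\sigma$ that traverses
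\[
a(1,\sigma W_{1j}),\;\ldots,\;a(k,\sigma W_{kj})
\]
in this order and uses $k+1$ private arcs to connect them. Give each path weight $1/2$. The graph is acyclic, and every arc $a(i,\sigma)$ carries $k$ paths and a flow of $k/2$.

Thicken the graph to a surface with boundary. At the two ends of each $a(i,\sigma)$, attach the private arcs in matching order, so that its $k$ paths run side by side. Then cap all boundary circles with disks. The decomposition is non-crossing, and the Euler genus is at most
\[
|A|-|V|+1=(2k^2+4k)-(5k+1)+1\leq\gamma .
\]

Suppose that $t_j$ is served by $P_j^{\sigma_j}$, and let $\sigma=(\sigma_1,\ldots,\sigma_k)$. The flow on $a(i,\pm1)$ is then $k/2\pm(W\sigma)_i/2$. Since $\|W\sigma\|_2^2=k^2$, some $i$ has $|(W\sigma)_i|\geq\sqrt k$. On one of the two arcs $a(i,\pm1)$, the flow thus exceeds $x$ by at least $\sqrt k/2\geq\gamma^{1/4}/3$.
\end{proof}

\begin{remark}
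In Theorem~\ref{thm:main} it suffices that each block of the underlying undirected graph has Euler genus at most $\gamma$. All $s$-$t$ paths traverse the same blocks, entering and leaving each at the same vertices, and the entry vertex of a block does not depend on $t$. So every block is a single-source instance of its own, and the paths found in the blocks can be concatenated.
\end{remark}

\end{document}
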